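\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ex}{ex}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Sharp Frankl--R\"odl Theorems for Matrix Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

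\begin{abstract}
A family of matrices over $\F_q$ is \emph{$(t-1)$-intersection-free} if no difference of two of its members has a kernel of dimension exactly $t-1$. Kelman, Lindzey, and Sheinfeld proved that the largest such families in $\GL(n,q)$ are $t$-umvirates and their duals when $t\le cn$. They also showed that this fails for $t>n/2$, where they expected no clean answer.

We give sharp answers for $t\ge 7n/8+1$. In this range the largest $(t-1)$-intersection-free family in $\GL(n,q)$ has size $q^{(n^2+t^2)/2+O(n\log n)}$. For $m\times n$ matrices with $m\ge 2n-t$ and $n\ge100$, the maximum is exactly $q^{m(t-1)+(n-t)(n-t+1)}$, and we characterize the extremal families. They are analogues of Steiner systems and are far from $t$-intersecting. The same formula is correct up to a factor of $4$ for every $t>n/2$.

The proofs use random walks inside the family and play its rows against its columns.
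\end{abstract}

\maketitle

\section{Introduction}

A family of $r$-element subsets of $\{1,\dots,n\}$ is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}, when $n$ is large the optimal families are the \emph{$t$-umvirates}, which consist of all sets containing $t$ given elements. Ahlswede and Khachatrian~\cite{AK97} found the optimum for all parameters.

Erd\H{o}s and S\'os asked what happens when only the intersection size $t-1$ is forbidden. Their problem has two regimes. For $r\ge2t$ and large $n$, Frankl and F\"uredi~\cite{FF85} showed that umvirates remain optimal. For larger $t$ they are beaten by families built from Steiner systems~\cite{Fra83,FF85}. This second regime is harder, especially when all the parameters grow linearly. The basic result there is the Frankl--R\"odl theorem~\cite{FR87}, which shows that an admissible family is exponentially small but does not identify the exponent. This paper treats the second regime for matrices.

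\subsection{Intersection Problems for Matrices}

A family $\cF\subseteq\F_q^{m\times n}$ is \emph{$(t-1)$-intersection-free} if $\dim\ker(A-B)\ne t-1$ for all $A,B\in\cF$. A \emph{$t$-umvirate} consists of all matrices with prescribed values on a $t$-dimensional subspace, and a \emph{dual $t$-umvirate} is the transpose of such a family. Ellis, Kindler, and Lifshitz~\cite{EKL23} solved the problem in $\GL(n,q)$ for fixed $t$ and large $n$. Kelman, Lindzey, and Sheinfeld extended their result to a linear range.

\begin{thm}[\cite{KLS26}]\label{thm:kls}
There is a constant $C$ such that for $n\ge Ct$, every $(t-1)$-intersection-free family in $\GL(n,q)$ has at most $\prod_{i=t}^{n-1}(q^n-q^i)$ members. Equality holds only for $t$-umvirates and dual $t$-umvirates.
\end{thm}

For $t>n/2$ they gave three unrelated constructions that beat umvirates, of sizes about $q^{n(t-1)}$, $q^{n^2/2}$ and $q^{(t-1)^2}$. They argued that many different structures compete in this regime, and that an exact theorem should not be expected.

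We show that for large $t$ there is a clean answer, and that it is none of these three. Throughout the paper we write
\[
k:=n-t+1
\]
for the forbidden rank. A family is \emph{$k$-avoiding} if no two of its members differ by a matrix of rank $k$. This is the same as being $(t-1)$-intersection-free. Let $\ex_q(m,n,k)$ be the largest size of a $k$-avoiding family in $\F_q^{m\times n}$. All implied constants are absolute.

\begin{thm}[Main Result]\label{thm:main}
Let $n\ge8k$. The largest $(t-1)$-intersection-free family in $\GL(n,q)$, and likewise in $\SL(n,q)$, has size
\[
q^{\,n^2-nk+k^2/2+O(k\log 2k)}=q^{\,(n^2+(t-1)^2)/2+O(k\log 2k)}.
\]
More generally, for all $m\ge n\ge8k$,
\[
\log_q\ex_q(m,n,k)=mn-k\cdot\max\Bigl\{m-k,\ \frac{m+n-k}{2}\Bigr\}+O(k\log2k).
\]
\end{thm}

When $m\ge n+k-1$ we remove the error term and find all extremal families. A \emph{cluster} is a set of the form $\{A+D:\im D\subseteq R\}$, where $A\in\F_q^{m\times n}$ and $R\le\F_q^m$ has dimension $k-1$. A \emph{Steiner family} is a union of clusters such that every $(t-1)$-umvirate meets exactly one of them.

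\begin{thm}[Exact Result]\label{thm:exact}
Let $n\ge\max\{8k,100\}$ and $m\ge n+k-1$. Then for every prime power $q$,
\[
\ex_q(m,n,k)=q^{\,mn-k(m-k+1)}.
\]
The extremal families are precisely the Steiner families.
\end{thm}

As far as we know, this is the first exact solution of a forbidden intersection problem for matrices in a linear range where the extremal families are not $t$-intersecting. The formula stays essentially correct throughout the second regime. The next bound follows from a classical argument.

\begin{prop}\label{prop:four}
If $t>n/2$ and $m\ge n+k-1$, then $1\le \ex_q(m,n,k)/q^{\,mn-k(m-k+1)}\le4$.
\end{prop}

For square matrices we do not reach the range between Theorems~\ref{thm:kls} and~\ref{thm:main}. Section~\ref{sec:constructions} gives a lower bound and a conjecture for it.

\subsection{The Technical Result and a Proof Sketch}

We deduce Theorem~\ref{thm:main} from a bound for families with several forbidden ranks. Let $I\subseteq\{0,\dots,k-1\}$ with $0\in I$. For $1\le u\le k$ define
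\[
\theta_I(u):=\begin{cases}\min\{i>u: i\notin I\}&\text{if }u\in I,\\ \max\{i<u: i\in I\}&\text{if }u\notin I,\end{cases}
\qquad\qquad \Phi(I):=\sum_{u=1}^k\theta_I(u).
\]
Write $\mu(\cF):=|\cF|/q^{mn}$ for the measure of $\cF\subseteq\F_q^{m\times n}$.

\begin{thm}[Several Forbidden Ranks]\label{thm:several}
Let $n\ge6k$ and $m\ge1$. Suppose that whenever two members of $\cF\subseteq\F_q^{m\times n}$ differ by a matrix of rank at most $k$, that rank lies in $I$. Then
\[
\mu(\cF)\le q^{-mk+\Phi(I)+O(k\log2k)}.
\]
\end{thm}

Call a set of matrices that agree outside $u$ columns, in some basis, a \emph{fiber of level $u$}. The aim is to show that a typical fiber of level $k$ holds at most about $q^{\Phi(I)}$ members of $\cF$. The proof of Theorem~\ref{thm:main} has three steps.

\begin{enumerate}[label=Step \arabic*]
\item \emph{(Fibers Have Many Collisions):} Suppose that rank $i$ is forbidden and $u<i$. Apart from rare exceptions, two members of a fiber of level $u$ agree on one further column with probability at least about $q^{-i}$. Otherwise a random walk through overlapping fibers produces a difference of rank exactly $i$.

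\item \emph{(Descent Through the Levels):} We pass from level $k$ to level $0$, losing a factor of about $q^{\theta_I(u)}$ at level $u$. The descent may run into the exceptions of Step 1. However, reaching a rare fiber saves more than the exception costs. This proves Theorem~\ref{thm:several}.

\item \emph{(Rows Against Columns):} Let $I$ be the set of ranks obtainable by changing generic columns of a typical member, and let $J$ be the corresponding set for rows. Two such changes are in general position, so $k\notin I+J$. This leads to $\Phi(I)+\Phi(J)\le k^2+k$. We apply Theorem~\ref{thm:several} once to $\cF$ and once to its transpose.
\end{enumerate}

Theorem~\ref{thm:exact} follows from a version of Steps 1 and 2 that loses no constants.

\section{Related Work}

\subsection{Results on Forbidden Intersection Problems}

Much recent work concerns the regime in which an optimal family is $t$-intersecting. See~\cite{KZ24} for sets and permutations and~\cite{EKL23,KLS26} for matrices. Related results on $t$-intersecting families appear in~\cite{ES23,IK26,KKLS26}. In the other regime, Keevash and Long~\cite{KL17} proved Frankl--R\"odl theorems for codes and permutations, with unspecified exponents.

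The result closest to Theorem~\ref{thm:exact} is due to Frankl~\cite{Fra83}. Under a primality condition he proved a bound for sets that is attained when a suitable Steiner system exists. He applied the Frankl--Wilson method~\cite{FW81} inside small subconfigurations. Frankl and Graham~\cite{FG85} adapted that method to subspaces. Lemma~\ref{lem:fw} below, and hence the upper bound in Proposition~\ref{prop:four}, is a direct combination of these ideas. The branching argument of Section~\ref{sec:exact} goes back to Erd\H{o}s and Lov\'asz~\cite{EL75}.

For square matrices this classical method gives the exponent $n^2-nk+k^2$. Theorem~\ref{thm:main} shows that its last term is too large by a factor of two.

\subsection{Comparison with \texorpdfstring{\cite{KLS26}}{KLS}}

The proof of Theorem~\ref{thm:kls} uses global hypercontractivity to find a dictatorship in which the family is dense. That strategy is not available here. Our extremal families are built from codes, and they are equidistributed on any small set of columns. Their structure is visible only at short distances, so we work locally and use no Fourier analysis.

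We also keep a single family throughout, where~\cite{KLS26} works with pairs of families. This is necessary. Let $\cF$ consist of the matrices with a zero $(k+1)\times(k+1)$ corner, and $\cG$ of those with an invertible corner. No member of $\cF$ differs from a member of $\cG$ by rank $k$, yet $\mu(\cF)\mu(\cG)\ge q^{-(k+1)^2}/4$.

\section{Preliminaries}

\subsection{Fibers and Incidences}

Let $V=\F_q^n$ and $W=\F_q^m$, and identify $\F_q^{m\times n}$ with the space $\LL(V,W)$ of linear maps. The \emph{row space} of $D$ is $\row(D):=(\ker D)^\perp\le V^*$. If two maps have trivially intersecting row spaces and trivially intersecting images, then the rank of their difference is the sum of their ranks.

For $X\le V^*$ put
\[
H_X:=\{D\in\LL(V,W):\row(D)\le X\}.
\]
A coset of $H_X$ is an \emph{$X$-fiber}, and its \emph{level} is $\dim X$. Two maps lie in the same $X$-fiber if and only if they agree on $X^\perp$. Thus the fibers of level $k$ are the $(t-1)$-umvirates. For each $X$ of dimension $k$ there are $q^{m(n-k)}$ of them.

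An \emph{incidence of level $u$} of a family $\cF$ is a pair $(A,X)$ with $A\in\cF$ and $\dim X=u$. The \emph{density} of a set $\cS$ of such incidences is $|\cS|/(|\cF|\qb{n}{u})$. The \emph{class} of $(A,X)\in\cS$ is
\[
\cS[A,X]:=\{B\in A+H_X:(B,X)\in\cS\}.
\]

\subsection{Overlapping Subspaces}

The two lemmas of this subsection are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:fw}
Let $d\ge1$, $n\ge2d-1$ and $m\ge1$. Every $d$-avoiding family $\cF\subseteq\F_q^{m\times n}$ satisfies $\mu(\cF)\le4q^{-d(m-d+1)}$.
\end{lem}

Two $u$-dimensional subspaces are at \emph{distance $d$} if they meet in dimension $u-d$. The complements of a subspace $M$ in a space $Z$ are the graphs of the linear maps from one fixed complement to $M$. Under this identification, distance becomes the rank of the difference. So Lemma~\ref{lem:fw} gives the following.

\begin{cor}\label{cor:chart}
Let $M\le Z$ with $\dim Z=\dim M+u$, and let $1\le d\le\lceil u/2\rceil$. A set of complements of $M$ in $Z$, no two at distance $d$, contains at most a fraction $4q^{-d(\dim M-d+1)}$ of all complements.
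\end{cor}

We will grow a subspace from dimension $u$ to dimension $i$ in steps to which this corollary applies. For $1\le u<i\le k$ define
\[
\delta(u,i):=\min\{i-u,\lceil u/4\rceil\},\qquad\text{so that}\qquad u(k-u)\le4k\,\delta(u,k).
\]

\begin{lem}\label{lem:parts}
One can write $i-u=d_1+\dots+d_s$, where the $d_j$ are integers that take at most two values and satisfy $\delta(u,i)\le d_j\le\lceil u/2\rceil\le k/2$.
\end{lem}

\subsection*{Notation}
We write $\qb{a}{b}$ for the Gaussian coefficient and $[a]:=\qb{a}{1}$. We use the standard estimates $\prod_{i\ge1}(1-q^{-i})>1/4$ and $\qb{a}{b}\le4q^{b(a-b)}$. A uniformly random $a$-dimensional subspace of $\F_q^n$ meets a fixed $b$-dimensional subspace nontrivially with probability at most $q^{a+b-n}$. If $a+b\le n$, it meets it trivially with probability at least $1/4$.

\section{Step 1: Fibers Have Many Collisions}

In this section and the next we assume that $n\ge6k$ and that $k$ exceeds a large absolute constant. Put $c:=\lceil\log_2 8k\rceil$ and $\nu:=n-\frac32k-c$. Then
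\begin{equation}\label{eq:nu}
\nu\ge4k+\log_2(128k^3).
\end{equation}

Let $X\neq0$, and let $Q$ be a nonempty subset of an $X$-fiber. Its \emph{collision probability} is
\[
\kappa(Q,X):=\Pr[Av=A'v],
\]
where $A,A'\in Q$ and $v\in V\setminus X^\perp$ are uniform and independent. Equivalently, it is the probability that $A-A'\in H_{X'}$ for a uniformly random hyperplane $X'$ of $X$.

\begin{prop}\label{prop:walk}
Let $1\le u<i\le k$, and let $\cF$ be $i$-avoiding. There is a set $\cR_{u,i}$ of incidences of level $u$, of density at most $8k\,q^{-\delta(u,i)\nu}$, with the following property. If $\dim X=u$, $Q\subseteq\cF$ is a nonempty subset of an $X$-fiber, and $Q\times\{X\}$ is disjoint from $\cR_{u,i}$, then
\[
\kappa(Q,X)>\frac{q^{-i}}{4k^2}.
\]
\end{prop}

\begin{proof}
Call $Q\times\{X\}$ a \emph{block} if $\dim X=u$, $Q\subseteq\cF$ is a nonempty subset of an $X$-fiber, and $\kappa(Q,X)\le q^{-i}/(4k^2)$. Let $\cR=\cR_{u,i}$ be the union of a maximal collection of disjoint blocks. The stated property holds by maximality. Let $\sigma$ be the density of $\cR$, and assume $\sigma>0$. Take $d_1,\dots,d_s$ from Lemma~\ref{lem:parts}, so that $s+1\le k$.

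\smallskip
\emph{Two moves.} A \emph{resampling} replaces $(A,X)\in\cR$ by a uniformly random element of its block.

To define the second move, consider $A\in\cF$, a value $d\in\{d_1,\dots,d_s\}$, and subspaces $M\le Z\le V^*$ with $\dim M=n-k-c$ and $\dim Z=\dim M+u$. Among the complements $X$ of $M$ in $Z$ with $(A,X)\in\cR$, fix a maximal matching by pairs at distance $d$. A \emph{$d$-switch} at $(A,X)$ chooses $M$ uniformly among the subspaces of dimension $n-k-c$ with $M\cap X=0$, and puts $Z=X\oplus M$. It then replaces $X$ by its partner. If $X$ is unmatched, the switch \emph{fails} and keeps $X$.

Both moves preserve the uniform distribution on $\cR$. For a switch this holds because it acts as an involution on the triples $(A,X,M)$. For given $A,M,Z$, no two unmatched complements are at distance $d$. By Corollary~\ref{cor:chart}, a $d$-switch at a uniform element of $\cR$ therefore fails with probability at most $4q^{-\delta(u,i)\nu}/\sigma$.

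\smallskip
\emph{The walk.} Choose $(A_0,X_1)\in\cR$ uniformly. For $j=1,\dots,s+1$, resample $(A_{j-1},X_j)$ to get $(A_j,X_j)$. If $j\le s$, then apply a $d_j$-switch, with random subspace $M_j$, to get $(A_j,X_{j+1})$. Put $Y_j:=X_1+\dots+X_j$. We always have $\dim Y_j\le i$ and $A_0-A_j\in H_{Y_j}$.

Given the past, each vector of $Y_j\setminus X_j$ lies in $M_j$ with probability at most $2q^{-k-c}$. Hence $\Pr[M_j\cap Y_j\ne0]\le2q^{-c}\le1/(4k)$. Suppose that $M_j\cap Y_j=0$ and that the switch succeeds. Then $(X_j\oplus M_j)\cap Y_j=X_j$, so $X_{j+1}\cap Y_j=X_{j+1}\cap X_j$ and $\dim Y_{j+1}=\dim Y_j+d_j$. It follows that
\begin{equation}\label{eq:dim}
\Pr[\dim Y_{s+1}\ne i]\le\frac14+\frac{4k\,q^{-\delta(u,i)\nu}}{\sigma}.
\end{equation}

\smallskip
\emph{The rank.} Suppose that $\dim Y_{s+1}=i$. Since $\cF$ is $i$-avoiding, some $v\notin Y_{s+1}^\perp$ satisfies $A_0v=A_{s+1}v$. Let $a\le b$ be the first and last indices $j$ with $v\notin X_j^\perp$. Then $A_{a-1}v=A_bv$. So the following event occurs for some $a\le b$:
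\[
\mathcal E_{a,b}:\qquad A_{a-1}v=A_bv\ \text{ for some }v\notin X_a^\perp\cup X_b^\perp .
\]

Let $Q_j\times\{X_j\}$ be the block in which the $j$th resampling takes place. Condition on $Q_a,\dots,Q_b$, on $X_a,\dots,X_b$, and on $A_a,\dots,A_{b-1}$. The pair $(A_{a-1},X_a)$ is uniform on $\cR$, and the later course of the walk depends on it only through its block. Hence $A_{a-1}$ and $A_b$ are conditionally independent and uniform on $Q_a$ and $Q_b$. This also holds when $a=b$.

Put $Y=X_a+\dots+X_b$. For $v\in V/Y^\perp$ let $p_a(v)$ be the probability that two independent uniform members of $Q_a$ agree on $v$, except that $p_a(v):=0$ if $v\in X_a^\perp$. Define $p_b$ in the same way. Then
\[
\sum_v p_a(v)\le q^{\dim Y}\kappa(Q_a,X_a)\le\frac1{4k^2},
\]
and likewise for $p_b$. Two applications of the Cauchy--Schwarz inequality bound the conditional probability of $\mathcal E_{a,b}$ by
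\[
\sum_{v\in V/Y^\perp}\sqrt{p_a(v)\,p_b(v)}\le\frac1{4k^2}.
\]
Summing over $a$ and $b$ gives $\Pr[\dim Y_{s+1}=i]\le1/4$. Together with~\eqref{eq:dim}, this yields $\sigma\le8k\,q^{-\delta(u,i)\nu}$.
\end{proof}

\section{Step 2: Descent Through the Levels}

We now prove Theorem~\ref{thm:several}. If $k$ is bounded, it follows from Lemma~\ref{lem:fw}. So we keep the assumptions of Step 1.

For $1\le u<i\le k$ with $i\notin I$, let $\cR_{u,i}$ be given by Proposition~\ref{prop:walk}. Call an incidence $(A,X)$ of level $k$ \emph{good} if, for all such $u$ and $i$, the $u$-dimensional $Y\le X$ with $(A,Y)\in\cR_{u,i}$ form a fraction at most
\begin{equation}\label{eq:good}
16k^3q^{-\delta(u,i)\nu}
\end{equation}
of all $u$-dimensional subspaces of $X$. By Markov's inequality, at least half of the incidences of level $k$ are good. If $\delta(u,i)=\delta(u,k)$, then~\eqref{eq:nu} shows that~\eqref{eq:good} is smaller than $1/\qb{k}{u}$. In that case a good incidence has no such $Y$ at all.

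Fix $X$ of dimension $k$ and an $X$-fiber. Let $P$ be the set of members $A$ of $\cF$ in this fiber for which $(A,X)$ is good, and assume $P\ne\emptyset$. We will show that
\begin{equation}\label{eq:goal}
\log_q|P|\le\Phi(I)+O(k\log2k).
\end{equation}

For $\sigma>0$, a \emph{$(u,N,\sigma)$-system} is a set of at least $\sigma|P|\qb{k}{u}$ incidences $(A,Y)$, with $A\in P$, $Y\le X$ and $\dim Y=u$, all of whose classes have size at least $N$. Let $g(\sigma)$ be the least positive integer $g$ with $q^{g\nu}\ge64k^3/\sigma$. For $x\ge1$ put
\[
\lambda(x):=\min\{i\ge\min(x,k): i\notin I\}.
\]
The function $\lambda$ is nondecreasing and at most $k$, and $\lambda(u)=\theta_I(u)$ for $u\in I\setminus\{0\}$.

\begin{lem}\label{lem:descent}
Suppose there is a $(u,N,\sigma)$-system with $u\ge1$. Let $\theta=\theta_I(u)$ if $u\notin I$, and $\theta=\lambda(u+g(\sigma))$ if $u\in I$. Then there is a $(u-1,N',\sigma')$-system with $\sigma'\le\sigma$ and
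\[
N'\sigma'\ge\frac{N\sigma\,q^{-\theta}}{L},\qquad\text{where }L:=16k^2(1+\ln|P|).
\]
\end{lem}

\begin{proof}
Let $\cS$ be the given system. We first find $\cS'\subseteq\cS$ with $|\cS'|\ge|\cS|/2$, all of whose classes have size at least $N/2$ and collision probability at least $q^{-\theta}/(4k^2)$.

If $u\notin I$, take $\cS'=\cS$. Two members of a class differ by a matrix of rank at most $\theta<u$. So the collision probability is at least $(q^{u-\theta}-1)/(q^u-1)\ge q^{-\theta}/2$.

If $u\in I$, put $i=\theta$. Then $u<i\le k$ and $i\notin I$. Either $\delta(u,i)=\delta(u,k)$, or $i<k$ and $\delta(u,i)=i-u\ge g(\sigma)$. In the first case $\cS$ is disjoint from $\cR_{u,i}$. In the second case~\eqref{eq:good} is at most $\sigma/4$. In both cases $|\cS\cap\cR_{u,i}|\le|\cS|/4$. Delete these incidences, and then delete every class that has lost more than half of its members. This removes at most another quarter of $\cS$. By Proposition~\ref{prop:walk}, the remaining set $\cS'$ is as required.

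Now choose $(A,Y)\in\cS'$ and a hyperplane $Y'$ of $Y$ uniformly, and put
\[
\xi:=|\cS'[A,Y]\cap(A+H_{Y'})|.
\]
Then $\E\xi\ge Nq^{-\theta}/(8k^2)$. Since $\E\xi=\sum_{j=1}^{|P|}\Pr[\xi\ge j]$, some integer $N'\ge1$ satisfies
\[
N'\Pr[\xi\ge N']\ge\frac{\E\xi}{1+\ln|P|}.
\]
Put $\sigma':=\frac\sigma2\Pr[\xi\ge N']$. Consider the incidences $(A,Y')$ that arise from a triple $(A,Y,Y')$ with $\xi\ge N'$. Their classes have size at least $N'$. There are at least $\sigma'|P|\qb{k}{u}[u]$ such triples, and each incidence arises from at most $[k-u+1]$ of them. As $\qb{k}{u}[u]=\qb{k}{u-1}[k-u+1]$, these incidences form a $(u-1,N',\sigma')$-system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
The set $P\times\{X\}$ is a $(k,|P|,1)$-system. Applying Lemma~\ref{lem:descent} $k$ times gives a $(0,N_0,\sigma_0)$-system. Classes of level $0$ are singletons, so $N_0=1$.

Put $g:=g(\sigma_0)$. The parameter $\sigma$ never increases during the descent, so $g(\sigma)\le g$ at each stage. The exponents $\theta$ used along the way therefore sum to at most
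\[
\Phi(I)+\sum_{u=1}^k\bigl(\lambda(u+g)-\lambda(u)\bigr)\le\Phi(I)+gk .
\]
Hence $|P|\le\sigma_0\,q^{gk}L^kq^{\Phi(I)}$.

By the minimality of $g$ we have $\sigma_0\,q^{(g-1)\nu}\le64k^3$. Since $k\le\nu$, it follows that $\sigma_0\,q^{gk}\le64k^3q^k$. So the factor $\sigma_0$ pays for the exceptions. Writing $x=\log_q|P|$, we obtain
\[
x\le\Phi(I)+O(k\log2k)+k\log_2(1+x).
\]
As $\Phi(I)\le k^2$, this gives first $x=O(k^2)$ and then~\eqref{eq:goal}.

Finally, some $X$ of dimension $k$ forms a good incidence with at least half of the members of $\cF$. Summing~\eqref{eq:goal} over the $q^{m(n-k)}$ fibers of this $X$ proves the theorem.
\end{proof}

\section{Step 3: Rows Against Columns}

For $I\subseteq\{0,\dots,k-1\}$ with $0\in I$, put
\[
I^*:=\{j\in\{0,\dots,k\}:k-j\notin I\}.
\]
This is again a subset of $\{0,\dots,k-1\}$ that contains $0$.

\begin{lem}\label{lem:dual}
We have $\Phi(I)+\Phi(I^*)\le k^2+k$.
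\end{lem}

\begin{proof}
The map $u\mapsto k-u$ reverses order and takes $I$ onto the complement of $I^*$ in $\{0,\dots,k\}$. Hence $\theta_I(u)+\theta_{I^*}(k-u)=k$ for $1\le u\le k-1$. The two remaining terms are at most $k$ each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are proved in Section~\ref{sec:constructions}. Let $\cF\subseteq\F_q^{m\times n}$ be $k$-avoiding, where $m\ge n\ge8k$. Lemma~\ref{lem:fw} gives $\mu(\cF)\le4q^{-k(m-k+1)}$. It remains to show that
\begin{equation}\label{eq:twosided}
\mu(\cF)\le q^{-k(m+n-k)/2+O(k\log2k)}.
\end{equation}
For $k\le3$ this also follows from Lemma~\ref{lem:fw}. So let $k\ge4$, and put $e:=\lceil\log_2 4k\rceil\le k$.

Choose $Z\le V^*$ of dimension $n-k-e$ and $Z'\le W$ of dimension $m-k-e$, uniformly and independently. Both dimensions are at least $6k$. For $A\in\cF$ define
\begin{align*}
I(A)&:=\{\rk D: A+D\in\cF,\ \row(D)\le Z\}\cap\{0,\dots,k\},\\
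J(A)&:=\{\rk D: A+D\in\cF,\ \im D\le Z'\}\cap\{0,\dots,k\}.
\end{align*}
For each $i\in I(A)$ fix a matrix $D_i$ that realizes it, depending only on $A$ and $Z$. For each $j\in J(A)$ fix a matrix $D'_j$ that realizes it, depending only on $A$ and $Z'$.

With probability at least $1-2kq^{-e}\ge1/2$, all the spaces $\im D_i$ meet $Z'$ trivially and all the spaces $\row(D_j')$ meet $Z$ trivially. In that case the members $A+D_i$ and $A+D_j'$ of $\cF$ differ by a matrix of rank exactly $i+j$. So $i+j\ne k$, which means that $J(A)\subseteq I(A)^*$.

Fix $Z$ and $Z'$ such that $J(A)\subseteq I(A)^*$ for at least half of the members $A$. There are $2^{k-1}$ possible sets $I(A)$. So there are a set $I$ and a subfamily $\cG\subseteq\cF$ with $|\cG|\ge2^{-k}|\cF|$, such that $I(A)=I$ and $J(A)\subseteq I^*$ for all $A\in\cG$.

Each coset of $H_Z$ is a copy of the space of $m\times\dim Z$ matrices. Inside it, Theorem~\ref{thm:several} applies to $\cG$ with the set $I$. After transposing, it also applies with the set $I^*$ inside each coset of $\{D:\im D\le Z'\}$. Therefore
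\[
\mu(\cG)\le q^{-mk+\Phi(I)+O(k\log2k)}\qquad\text{and}\qquad\mu(\cG)\le q^{-nk+\Phi(I^*)+O(k\log2k)}.
\]
Multiplying these bounds and using Lemma~\ref{lem:dual} gives~\eqref{eq:twosided}.
\end{proof}

\section{The Exact Result}\label{sec:exact}

In this section $n\ge\max\{8k,100\}$, the family $\cF\subseteq\F_q^{m\times n}$ is $k$-avoiding, and
\[
\Gamma:=q^{k(k-1)}.
\]
We show that the fibers of level $k$ contain at most $\Gamma$ members of $\cF$ on average. The argument works for every $m$. The hypothesis $m\ge n+k-1$ is needed only for the construction.

\subsection{Covering a Fiber}

Let $\dim X=u$. A subset of an $X$-fiber is \emph{coverable} if it lies in a union of at most $q^{k-u}[u]$ fibers, each belonging to some hyperplane of $X$.

\begin{lem}\label{lem:extend}
Let $Q$ be a subset of an $X$-fiber that is not coverable, and let $A\in Q$. Let $B$ be a matrix such that $Y:=\row(B-A)$ satisfies $\dim(X+Y)\le k$. Then $\row(B-A')=X+Y$ for some $A'\in Q$.
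\end{lem}

\begin{proof}
Put $R:=(B-A)(X^\perp)$. It has dimension $\dim(X+Y)-u\le k-u$. Suppose that $A'\in Q$ and that $\row(B-A')$ is a proper subspace of $X+Y$. Then $B-A'$ kills some $v\notin(X+Y)^\perp$. Since $B-A'$ and $B-A$ agree on $X^\perp$, we have $v\notin X^\perp$.

Fix a representative in $V$ for each of the $[u]$ lines of $V/X^\perp$. The representative $v_0$ of the line of $v$ satisfies $A'v_0\in Bv_0+R$. So the set of all such $A'$ is coverable, and it cannot be all of $Q$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $2\le u<k$. There is a set $\cR_u$ of incidences of level $u$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $A\in\cF$, we have $(A,X)\in\cR_u$ for at most a fraction $32q^{-\delta(u,k)(n-3k/2)}$ of the $u$-dimensional $X\le V^*$.
\item Every class of the set of remaining incidences of level $u$ is coverable.
\end{enumerate}
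\end{lem}

\begin{proof}
Write $k-u=d_1+\dots+d_s$ as in Lemma~\ref{lem:parts}. Let $\cS$ start as the set of all incidences of level $u$. Apply the following operations for as long as possible.
\begin{itemize}
\item If a class of $\cS$ is coverable, delete all of its incidences.
\item Suppose that $(A,X)\in\cS$, that $X\le Y$ with $\dim Y\le k$, and that $d\in\{d_1,\dots,d_s\}$. If no $(A,X')\in\cS$ satisfies $\dim(Y+X')=\dim Y+d$, move $(A,X)$ from $\cS$ to $\cR_u$.
\end{itemize}

We claim that $\cS$ ends up empty, which gives (ii). Suppose instead that $(B,X_0)$ survives. Lemma~\ref{lem:extend} gives a surviving $(A_0,X_0)$ with $\row(B-A_0)=X_0$. Now suppose that $(A_{j-1},X_{j-1})$ survives and that $Y:=\row(B-A_{j-1})$ contains $X_{j-1}$ and has dimension $u+d_1+\dots+d_{j-1}$. The second operation does not apply, so some surviving $(A_{j-1},X_j)$ has $\dim(Y+X_j)=\dim Y+d_j$. Lemma~\ref{lem:extend} then gives a surviving $(A_j,X_j)$ with $\row(B-A_j)=Y+X_j$. In the end $\rk(B-A_s)=k$, a contradiction.

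For (i), fix $A$ and one of the at most two values of $d$. Let $\mathcal X$ be the set of $X$ for which $(A,X)$ was moved with this value, and let $Y(X)$ be the subspace used. Choose a uniformly random pair $X,M\le V^*$ with $\dim X=u$, $\dim M=n-k$ and $X\cap M=0$. Put $Z=X\oplus M$. Call $X$ \emph{kept} if $X\in\mathcal X$ and $Y(X)\cap M=0$. Then
\[
\Pr[X\text{ is kept}]\ge\tfrac14\Pr[X\in\mathcal X].
\]

For given $M$ and $Z$, no two kept complements $X,X'$ are at distance $d$. Indeed, suppose they are, and that $X$ was moved first. We have $Y(X)\cap Z=X$, so $\dim(Y(X)+X')=\dim Y(X)+d$. This contradicts the rule by which $X$ was moved. Corollary~\ref{cor:chart} now bounds $\Pr[X\text{ is kept}]$ by $4q^{-d(n-k-d+1)}$, and (i) follows.
\end{proof}

\subsection{Paths of Rank One}

A \emph{path} is a sequence of members of $\cF$ in which consecutive terms differ by a matrix of rank one. Along a path, the rank distance to a fixed $B\in\cF$ changes by at most one at each step and never equals $k$. Hence:
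\begin{equation}\label{eq:ivt}
\text{if $A$ and $A'$ are joined by a path and $\rk(B-A)<k$, then $\rk(B-A')<k$.}
\end{equation}

Put $\cF_0:=\cF$. For $1\le a\le k-1$, define $\cF_a$ by the following process. Start with $\cF$. Call a line $\ell\le V^*$ \emph{rich at $A$} if $A+H_\ell$ contains more than $q^{a-1}$ members not yet deleted. Delete $A$ if all lines rich at $A$ lie in a subspace of dimension at most $3k$, and record such a subspace as $Y_a(A)$. Let $\cF_a$ be what remains when no further deletion is possible.

\begin{lem}\label{lem:rows}
Let $A\in\cF_a$, and let $Y\le V^*$ have dimension at most $2k$. There is an $a$-dimensional $R\le W$ with the following property. If $B\in\cF$ satisfies $\row(B-A)\le Y$ and $\rk(B-A)<k$, then $B-A$ has rank at most $k-1-a$ modulo $R$.
\end{lem}

\begin{proof}
We build a path of length $a$ in $\cF_a$ from $A$, with steps $w_1\varphi_1,\dots,w_a\varphi_a$, where $w_j\in W$ and $\varphi_j\in V^*$. At step $j$, choose a rich line $\langle\varphi_j\rangle$ outside $Y+\langle\varphi_1,\dots,\varphi_{j-1}\rangle$. Its fiber contains more than $q^{j-1}$ members of $\cF_a$, so we may take $w_j\notin\langle w_1,\dots,w_{j-1}\rangle$.

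Let $A'$ be the endpoint and $R:=\langle w_1,\dots,w_a\rangle$. The $\varphi_j$ are independent modulo $Y$, so $\im(B-A')=\im(B-A)+R$. By~\eqref{eq:ivt}, this space has dimension at most $k-1$.
\end{proof}

Call $A\in\cF$ \emph{anchored} if a path, possibly trivial, joins it to $\cF_{k-1}$. Write $R\otimes X$ for the set of maps with image in $R$ and row space in $X$.

\begin{lem}\label{lem:anchored}
If $A$ is anchored and $\dim X=k$, then $\cF\cap(A+H_X)\subseteq A+R\otimes X$ for some $R\le W$ of dimension $k-1$. In particular, this fiber contains at most $\Gamma$ members of $\cF$.
\end{lem}

\begin{proof}
Let $A$ be joined to $A_1\in\cF_{k-1}$. Every $B\in\cF\cap(A+H_X)$ has $\rk(B-A)<k$, and so $\rk(B-A_1)<k$ by~\eqref{eq:ivt}. This includes $B=A$. Apply Lemma~\ref{lem:rows} at $A_1$ with $a=k-1$ and $Y=X+\row(A-A_1)$.
\end{proof}

\subsection{Proof of the Exact Bound}

Call an incidence $(A,X)$ of level $k$ \emph{clean} if both of the following hold:
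\begin{itemize}
\item no $X'\le X$ has $(A,X')\in\cR_u$ for any $2\le u<k$;
\item $X\cap Y_a(A)=0$ whenever $Y_a(A)$ is defined.
\end{itemize}
Put $\varepsilon:=2^{-k-1}/k$. Fix $A\in\cF$. By Lemma~\ref{lem:cover}(i) and the inequality $u(k-u)\le4k\,\delta(u,k)$, a random $X$ fails to give a clean incidence with probability at most
\begin{equation}\label{eq:clean}
128k\,q^{-(n-11k/2)}+k\,q^{4k-n}\le129k\cdot2^{-(n-11k/2)}\le\varepsilon/4 .
\end{equation}
The last inequality uses $n\ge\max\{8k,100\}$.

\begin{lem}\label{lem:fiber}
Fix an $X$-fiber of level $k$. Let $x$ be the number of anchored members in it. Let $y$ be the number of members $A$ in it that are not anchored and for which $(A,X)$ is clean. Then $x+(1+\varepsilon)y\le\Gamma$.
\end{lem}

\begin{proof}
Let $P$ be the set counted by $y$. We first show that
\begin{equation}\label{eq:y}
y\le(1-2^{-k})\Gamma .
\end{equation}
Assume $P\ne\emptyset$, and let $a$ be the largest index with $P\cap\cF_a\ne\emptyset$. Then $a\le k-2$, so $r:=k-1-a\ge1$.

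Apply Lemma~\ref{lem:rows} at a point $A\in P\cap\cF_a$ with $Y=X$. For each $B\in P$ there is an $r$-dimensional $X'\le X$ such that $B-A$ maps $X'^\perp$ into $R$. So $P$ is covered by $\qb{k}{r}q^{a(k-r)}$ fibers of level $r$, all belonging to subspaces of $X$. By Lemma~\ref{lem:cover}(ii) and cleanness, the part of $P$ in such a fiber of level $u$, for $2\le u\le r$, is covered by $q^{k-u}[u]$ fibers of level $u-1$.

Finally, for a line $\ell\le X$, an $\ell$-fiber contains at most $q^a$ members of $P$. Otherwise, consider the first of them to be deleted in the construction of $\cF_{a+1}$, say $A'$. At that moment $\ell$ was rich at $A'$. So $\ell\le X\cap Y_{a+1}(A')$, and $(A',X)$ is not clean.

Multiplying these bounds, and using $\qb{k}{r}\prod_{u=1}^r[u]=\prod_{j=a+2}^k[j]$, we get
\[
y\le q^{a(a+2)}\prod_{j=a+1}^{k-2}q^{j}\prod_{j=a+2}^{k}[j]
=\Gamma\prod_{j=a+2}^{k}\frac{1-q^{-j}}{q-1}\le(1-2^{-k})\Gamma .
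\]
This proves~\eqref{eq:y}.

If $x<2^{-k-1}\Gamma$, the lemma follows from~\eqref{eq:y}. Otherwise, by Lemma~\ref{lem:anchored}, all members of $\cF$ in the fiber lie in a set $A+R\otimes X$. Use a basis of $X$ to identify this set with $R^k$. Join each anchored member to each member of $P$ by correcting the $k$ coordinates in order. Each change has rank at most one. The two ends are not joined by a path, so some intermediate point lies outside $\cF$. A given point is an intermediate point for at most $k\Gamma$ pairs. Hence
\[
\Gamma-x-y\ge\frac{xy}{k\Gamma}\ge\varepsilon y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\cF$ have $N_1$ anchored members and $N_2$ other members. Sum Lemma~\ref{lem:fiber} over all $X$-fibers, and average over $X$. By~\eqref{eq:clean},
\[
N_1+(1+\varepsilon)(1-\varepsilon/4)N_2\le\Gamma q^{m(n-k)}=q^{mn-k(m-k+1)}.
\]
The coefficient of $N_2$ exceeds $1$. So $|\cF|\le q^{mn-k(m-k+1)}$, and equality forces $N_2=0$.

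Suppose that equality holds. By Lemma~\ref{lem:anchored}, every fiber of level $k$ meets $\cF$ in exactly $\Gamma$ points, and $\cF\cap(A+H_X)=A+R\otimes X$ for some $R=R(A,X)$ of dimension $k-1$. If $k=1$, this says that $\cF$ is a Steiner family. Let $k\ge2$. For a line $\ell\le X$ we have $\cF\cap(A+H_\ell)=A+R\otimes\ell$. Any two lines lie in a common $X$, so $R$ depends only on $A$. The same identity shows that $R$ is constant along paths. Hence $\cF$ contains the whole cluster $\{A+D:\im D\subseteq R\}$, and $\cF$ is a Steiner family.

Conversely, consider a Steiner family. It meets every fiber of level $k$ in exactly $\Gamma$ points, so it has the stated size. Two of its members at rank distance $k$ would lie in a common fiber of level $k$, and hence in one cluster. This is impossible, so the family is $k$-avoiding. Section~\ref{sec:constructions} shows that the bound is attained.
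\end{proof}

\section{Frankl--R\"odl-Type Constructions}\label{sec:constructions}

We use Delsarte's maximum rank distance codes~\cite{Del78}: for $k\le\min\{x,y\}$ there is a subspace of $\F_q^{x\times y}$ of codimension $k\max\{x,y\}$ in which every nonzero matrix has rank greater than $k$.

\subsubsection*{Codes with Free Rows and Columns}
Let $a,b\ge0$ satisfy $a+b=k-1$ and $\min\{m-a,n-b\}\ge k$. Let $\mathcal C\le\F_q^{(m-a)\times(n-b)}$ be such a code, and define
\[
\cF_{a,b}:=\left\{\begin{pmatrix}*&*\\ *&C\end{pmatrix}: C\in\mathcal C\right\},
\]
where the first $a$ rows and the first $b$ columns are arbitrary. Two members with the same block $C$ differ by rank at most $k-1$. Two members with different blocks differ by rank at least $k+1$. So $\cF_{a,b}$ is $k$-avoiding, and
\[
\mu(\cF_{a,b})=q^{-k\max\{m-a,\,n-b\}}.
\]

For $m\ge n\ge2k-1$, take $a=\min\{k-1,\lfloor(m-n+k-1)/2\rfloor\}$. Then
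\[
\max\{m-a,n-b\}=\max\bigl\{m-k+1,\ \lceil(m+n-k+1)/2\rceil\bigr\}.
\]
This gives the lower bound on $\ex_q(m,n,k)$ in Theorem~\ref{thm:main}. If $m\ge n+k-1$, it gives the lower bounds in Theorem~\ref{thm:exact} and Proposition~\ref{prop:four}. The upper bound in Proposition~\ref{prop:four} is Lemma~\ref{lem:fw}.

\subsubsection*{Passing to the Groups}
Let $m=n$. Translation preserves differences, and a random translate of $\cF_{a,b}$ has on average at least a quarter of its members in $\GL(n,q)$. So in some translate, a fraction at least $1/(4q)$ of the members share one nonzero determinant. Left multiplication by a fixed matrix moves these into $\SL(n,q)$. This completes the proof of Theorem~\ref{thm:main}.

\subsubsection*{The Remaining Range}
For square matrices, the choice $a=\lfloor(k-1)/2\rfloor$ is allowed whenever $k\le2n/3$. It gives a $(t-1)$-intersection-free family in $\GL(n,q)$ of size $q^{(n^2+t^2)/2+O(n)}$. For fixed $\tau>\sqrt2-1$ and $t=\lfloor\tau n\rfloor$, this exceeds the size of a $t$-umvirate by a factor of $q^{\Omega(n^2)}$. We expect that these two families determine the exponent for every $t$.

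\begin{conj}
Fix $q$ and $0<\tau<1$, and let $t=\lfloor\tau n\rfloor$. The largest $(t-1)$-intersection-free family in $\GL(n,q)$ has size $q^{(\beta+o(1))n^2}$, where $\beta=\max\{1-\tau,\ (1+\tau^2)/2\}$.
\end{conj}

Theorem~\ref{thm:kls} confirms this for small $\tau$, and Theorem~\ref{thm:main} confirms it for $\tau>7/8$.

\appendix

\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:fw}]
By fixing the values of $n-2d+1$ columns and averaging, we may assume that $n=2d-1$. If $d=1$, then $|\cF|\le1$ and the bound holds. Let $d\ge2$.

We need a prime $p$ that divides $\qb{h}{d-1}$ for all $d\le h\le2d-2$ but does not divide $\qb{2d-1}{d-1}$. If $d=2$, any prime factor of $q+1$ works. If $d\ge3$ and $(q,d)\ne(2,6)$, Zsigmondy's theorem~\cite{Zsi92} gives a prime $p$ modulo which $q$ has order exactly $d$. It has the required property by the product formula for Gaussian coefficients. If $(q,d)=(2,6)$, take $p=3$. The $3$-adic valuation of $2^j-1$ is $0$ for odd $j$, $1$ for $j=2,4,8,10$, and $2$ for $j=6$, and the property follows.

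Let $T$ be the incidence matrix whose rows are indexed by $\cF$ and whose columns are indexed by the $(d-1)$-umvirates. The $(A,B)$ entry of $TT^\top$ counts the $(d-1)$-dimensional subspaces on which $A$ and $B$ agree. It therefore equals
\[
\qb{2d-1-\rk(A-B)}{d-1}.
\]
This is $0$ if $\rk(A-B)>d$, is divisible by $p$ if $1\le\rk(A-B)<d$, and is not divisible by $p$ if $A=B$. Rank $d$ does not occur, so $TT^\top$ is invertible modulo $p$. Hence $|\cF|$ is at most the number of columns of $T$, which is
\[
\qb{2d-1}{d-1}q^{m(d-1)}\le4q^{d(d-1)+m(d-1)}.
\]
Dividing by $q^{m(2d-1)}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
Put $b=\lceil u/2\rceil$. Since $u\le k-1$, we have $b\le k/2$. If $i-u\le b$, use a single part. Otherwise let $s=\lceil(i-u)/b\rceil\ge2$, and split $i-u$ into $s$ parts that are as equal as possible. Each part is at most $b$. Also
\[
\frac{i-u}{s}\ge b-\frac{b-1}{s}\ge\frac{b+1}{2},
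\]
so each part is at least $\lceil b/2\rceil=\lceil u/4\rceil$.
\end{proof}

\end{document}
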